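\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hS}{\wh{\mathbb{S}}}

\title{\bf Finite-sample inference for the location and height of selected peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local maxima of a noisy random field that exceed a threshold are widely used to locate peaks of the underlying signal. Green and Taylor (2025) gave confidence regions for the location and height of such peaks that account for thresholding. Their guarantees are asymptotic in the curvature of the signal, and for the location they fail when the threshold lies far above the peak. We construct regions that are valid in finite samples, for every twice continuously differentiable signal and every threshold. Conditional on selection, coverage is exactly nominal for the location and at least nominal for the height. If regions are reported only at peaks that pass an observable check, the per-comparison miscoverage rate is also controlled, with no further assumption on the signal. Near a high-curvature peak, and outside an exceptional event, the regions are asymptotically no larger than those of Green and Taylor. We prove that the probability of this event has the optimal order, and that in a single search window no informative interval for the height has exactly nominal coverage.
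\end{abstract}

\section{Introduction}

In peak inference, one summarizes a smooth random field by its high local maxima and asks what these reveal about the mean of the field. The approach is standard in neuroimaging \citep{worsley1992}, and the \emph{detection} problem, of deciding whether an observed peak indicates any signal, is well understood \citep{schwartzman2011,cheng2017}.

The \emph{localization} problem is to give confidence regions for the position and height of the true peak behind a detected one. The difficulty is that the same data decide which peaks are examined. \citet{green2025}, henceforth GT, gave the first coverage guarantees that account for this. Let $\lambda=1/\delta$ be the curvature of the signal at a true peak, and let $\theta$ be the amount by which the threshold exceeds its height. As $\lambda\to\infty$, GT prove the following (their Section 5).
\begin{itemize}
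\item A Wald ellipsoid for the location has conditional coverage error $O((1+\theta_+)\delta)$, provided $\theta_+\delta\to0$. When $\theta\asymp\lambda$ its coverage is not nominal even in the limit.
\item A truncated Gaussian interval for the height has conditional coverage error of order at most $\delta^2(\theta_+\sqrt{\log\lambda}+\log\lambda)$, provided $\theta=O(\lambda)$.
\item The per-comparison miscoverage rate is asymptotically at most nominal, under global conditions on the signal and a diverging pre-threshold. For the location this again needs $\theta_+\delta\to0$.
\end{itemize}
In this article we remove the asymptotics, the conditions on the signal and the restriction on the threshold, and we determine the cost of doing so.

\subsection{Summary of contributions}

We work in the model of GT and select peaks by thresholding, as they do. Only the inference step is new.
\begin{itemize}
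\item \emph{Conditional coverage.} For every signal, threshold and true peak, the region for the location has conditional coverage exactly $1-\alpha$, and the region for the height has conditional coverage at least $1-\alpha$ (Theorem~\ref{thm:conditional}).
\item \emph{Marginal coverage.} We report regions only at discoveries that are sufficiently curved and clear the threshold by a sufficient margin. The expected number of reported regions that miss is then at most $\alpha+\beta$ times the expected number of discoveries, where $\beta>0$ is chosen by the user (Theorem~\ref{thm:marginal}). This also holds for every signal and threshold.
\item \emph{Size of the regions.} Near a high-curvature peak the regions are reported, and lie within slight enlargements of those of GT, except with conditional probability $O((1+\theta_+)\delta\log\beta^{-1})$. The height region overcovers by at most $\beta+O(\delta^2\log\lambda)$, uniformly over $\theta=O(\lambda)$ (Theorem~\ref{thm:size}).
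\item \emph{Lower bounds.} One would like exact coverage for both targets, with regions that are always small. Both remaining wishes are unattainable. Any valid region for the location has diameter of constant order with probability $\gtrsim(1+\theta)\delta$ (Theorem~\ref{thm:large}). In a single search window, an exact region for the height is uninformative (Theorem~\ref{thm:noexact}).
\end{itemize}

\subsection{Previous work}

Asymptotic regions for peak location without selection are due to \citet{davenport2022}. Since GT, \citet{dorigo2026} has studied the bias of a fitted peak height in a matched-filter model, \citet{cheng2026} have computed peak intensities on surfaces, and \citet{bakshi2026} have developed conditional inference for winners among finitely many candidates. To our knowledge the guarantees of GT remain the best available for selected peaks.

Our pivots apply the conditioning principle of \citet{fithian2014} and \citet{lee2016}. GT set this principle aside because the Hessian of the signal, which is their nuisance parameter, has no useful sufficient statistic. We instead test, at each candidate point, the hypothesis that the gradient of the signal vanishes there. That hypothesis is linear, and the principle applies to it. Inverting a test of zero gradient goes back to \citet{box1954}. The truncated $\chi$ statistic is that of \citet{loftus2015}, and regressing out the value and gradient at a point is the device behind the Kac--Rice test of \citet{taylor2016}. For the height we eliminate the unknown location as in \citet{berger1994}. Given these ideas Theorem~\ref{thm:conditional} is short, and most of the work lies in the other results.

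Theorem~\ref{thm:marginal} rests on the Gaussian isoperimetric inequality \citep{borell1975,sudakov1974}. The quadratic expansion of a peak height used for Theorem~\ref{thm:size} appears in \citet{siegmund1995}, and the resulting mean shift in the pivot is due to GT. Theorem~\ref{thm:large} is in the spirit of \citet{gleser1987} and \citet{kivaranovic2021}, and uses a mixture change of measure as in \citet{siegmund2000}. Theorem~\ref{thm:noexact} is related to the analytic theory of similar tests \citep{linnik1968} and to \citet{hirano2012}.

\subsection{Outline}

Section~\ref{sec:method} describes the method and states the results informally. Section~\ref{sec:coverage} gives the coverage guarantees, Section~\ref{sec:size} bounds the size of the regions, and Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:discussion} lists what remains open. Proofs are in the appendices.

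\section{Post-selection inference for peaks in finite samples}
\label{sec:method}

\subsection{Signal-plus-noise model}

Let $Y_t=\mu_t+\epsilon_t$ for $t\in\R^d$, where $\mu\in C^2(\R^d)$ is unknown and $\epsilon$ is a centered Gaussian field with known covariance $K$ satisfying $K(t,t)=1$. We observe $Y$ on a compact set $\mc T$. For a fixed threshold $u\in\R$, the \emph{true peaks} and the \emph{discoveries} are
\[
T^*=\{t\in\operatorname{int}\mc T:\nabla\mu_t=0,\ \nabla^2\mu_t\prec0\},\qquad
\wh T_u=\{t\in\operatorname{int}\mc T:Y_t>u,\ \nabla Y_t=0,\ \nabla^2Y_t\prec0\}.
\]
The significance cutoff of GT is one possible choice of $u$. Fix a matching radius $r>0$, and write $B(t,r)$ for the open ball. The event that $t$ is \emph{discovered} is
\[
S_t=\{\wh T_u\cap B(t,r)\ne\emptyset\}.
\]

\begin{assumption}\label{a:noise}
The paths of $\epsilon$ are $C^2$, the matrix $\Lambda_t=\operatorname{Cov}(\nabla\epsilon_t)$ is positive definite for all $t$, and $K(s,t)>0$ whenever $|s-t|\le r$.
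\end{assumption}

Assumption~\ref{a:noise} is in force throughout. We write $\phi$, $\phi_d$ for the standard normal densities on $\R$, $\R^d$, $\Psi$ for the normal survival function, and $J=\phi/\Psi$ for its hazard. The $\chi^2_d$ distribution has survival function $G$ and $(1-\alpha)$ quantile $\chi^2_{d,1-\alpha}$. The reproducing kernel Hilbert space of $K$ is $\mc H$, and $N(\cdot)$ denotes cardinality. At a discovery $\hat t$ we set $\wh Y=Y_{\hat t}$ and $\wh H=-\nabla^2Y_{\hat t}$, and call $\hat o=\wh Y-u$ the \emph{overshoot}.

\subsection{Pivots for location and height}

For $t\in\operatorname{int}\mc T$ define
\[
\xi_t=\Lambda_t^{-1/2}\nabla Y_t,\qquad k_t(s)=K(t,s),\qquad \psi_t(s)=\Lambda_t^{-1/2}\nabla_tK(t,s).
\]
Because the variance is constant, $\epsilon_t$ and $\nabla\epsilon_t$ are independent, and $k_t$ and the $d$ coordinates of $\psi_t$ are orthonormal in $\mc H$. The field
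\[
Y^{t,y,z}=Y+(y-Y_t)k_t+(z-\xi_t)'\psi_t,\qquad y\in\R,\ z\in\R^d,
\]
has value $y$ and standardized gradient $z$ at $t$, and can be computed from the data. Let $w_t(f)$ be the indicator that $S_t$ occurs when the observed field is $f$, and let $M_t(f)$ be the maximum of $f$ over $\bar B(t,r)\cap\mc T$. With $e_t=\xi_t/|\xi_t|$, define
\begin{align}
p(t)&=\frac{\int_{|\xi_t|}^\infty w_t(Y^{t,Y_t,\rho e_t})\,\rho^{d-1}e^{-\rho^2/2}\,d\rho}{\int_0^\infty w_t(Y^{t,Y_t,\rho e_t})\,\rho^{d-1}e^{-\rho^2/2}\,d\rho},\qquad
p_0(t,m)=\frac{\int_{Y_t}^\infty w_t(Y^{t,y,\xi_t})\,\phi(y-m)\,dy}{\int_{\R} w_t(Y^{t,y,\xi_t})\,\phi(y-m)\,dy},\label{e:p}\\
q(t,m)&=\frac{\iint \ind\{M_t(Y^{t,y,z})>M_t(Y)\}\,w_t(Y^{t,y,z})\,\phi(y-m)\phi_d(z)\,dy\,dz}{\iint w_t(Y^{t,y,z})\,\phi(y-m)\phi_d(z)\,dy\,dz},\label{e:q}
\end{align}
and put $p(t)=1$ if $\xi_t=0$. Nondegenerate maxima persist under small perturbations, so the denominators are positive on $S_t$. For $0<\beta<\alpha<1$, the regions attached to a discovery $\hat t$ are
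\begin{align}
C_{\hat t}&=\{t\in B(\hat t,r):p(t)>\alpha\},\label{e:C}\\
I_{\hat t}&=\Big\{m:\text{for some }t\in B(\hat t,r),\ \min\{p(t),p_0(t,m)\}>\tfrac\beta2\ \text{ and }\ \tfrac{\alpha-\beta}2\le q(t,m)\le1-\tfrac{\alpha-\beta}2\Big\},\label{e:I}
\end{align}
where $t$ is restricted to $\operatorname{int}\mc T$. In \eqref{e:I}, $p$ and $p_0$ only discard implausible pairs $(t,m)$. The main pivot is $q$. It averages over the gradient, which makes it insensitive to the unknown location.

\begin{result}[Theorems~\ref{thm:conditional} and~\ref{thm:size}, informal]
Given that a true peak is discovered, \eqref{e:C} and \eqref{e:I} cover its location and height at the nominal level, whatever the signal. At high curvature they are asymptotically no larger than the regions of GT, unless the overshoot is of order $\delta$.
\end{result}

\subsection{Certified discoveries}

A discovery need not be near any true peak. If $\mu$ is constant, every region misses. A marginal guarantee for all signals therefore requires that some regions be withheld. For $s\in\mc T$ let
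\[
\|f\|_s=\sup_{s'\in B(s,4r)}\max\big\{\|\nabla^2f_{s'}\|,\ |\nabla f_{s'}|/r\big\}.
\]
Let $\nu$ be the supremum over $s\in\mc T$ of the median of $\|\epsilon\|_s$. Let $\sigma$ be the supremum of the standard deviations of $v'\nabla^2\epsilon_{s'}v$ and $v'\nabla\epsilon_{s'}/r$, over unit vectors $v$ and points $s'$ within $4r$ of $\mc T$. Both numbers are finite and depend only on $K$, $r$ and $\mc T$. For a discovery with $B(\hat t,3r)\subset\mc T$, set
\[
\hat\kappa=\inf_{s\in B(\hat t,3r)}\lambda_{\min}(-\nabla^2Y_s),\qquad \hat x=\frac{(\hat\kappa/2-\nu)_+}{\sigma}.
\]
We call such a discovery \emph{certified} if
\begin{equation}\label{e:cert}
\hat x\cdot\min\{\hat o,\hat x\}\ge L:=\tfrac83\log(2^{d+1}/\beta).
\end{equation}

\begin{algo}\label{alg}
Find the discoveries $\wh T_u$. At each certified discovery, report $C_{\hat t}$ and $I_{\hat t}$. At the others, make no claim about location or height.
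\end{algo}

\begin{result}[Theorem~\ref{thm:marginal}, informal]
For every signal and threshold, Algorithm~\ref{alg} has per-comparison miscoverage rate at most $\alpha+\beta$.
\end{result}

\section{Coverage for arbitrary signals}
\label{sec:coverage}

\subsection{Conditional coverage}

\begin{theorem}\label{thm:conditional}
Let $\mu\in C^2(\R^d)$, $u\in\R$ and $t^*\in T^*$. Conditional on $S_{t^*}$, each of $p(t^*)$, $p_0(t^*,\mu_{t^*})$ and $q(t^*,\mu_{t^*})$ is uniform on $(0,1)$. Consequently, if $\hat t$ is any discovery in $B(t^*,r)$,
\[
\P(t^*\in C_{\hat t}\mid S_{t^*})=1-\alpha,\qquad \P(\mu_{t^*}\in I_{\hat t}\mid S_{t^*})\ge1-\alpha.
\]
\end{theorem}

\begin{remark}\label{r:random}
The proof uses only that $w_t(Y)$ is the probability of selection given $Y$. Suppose discoveries are taken from $Y+\sqrt\gamma\,\omega$, with $\omega$ an independent copy of $\epsilon$. If $w_t(f)$ is replaced by $\E[w_t(f+\sqrt\gamma\,\omega)]$, the theorem remains true. This gives a finite-sample version of the data carving method, which GT (Section 6) analyze heuristically.
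\end{remark}

\subsection{Marginal coverage}

Let $V_{\rm loc}$ be the number of certified discoveries $\hat t$ for which $C_{\hat t}$ does not contain the true peak nearest to $\hat t$. Let $V_{\rm ht}$ be the number for which $I_{\hat t}$ does not contain the height of that peak. If there is no unique nearest true peak, the discovery counts as an error in both.

\begin{theorem}\label{thm:marginal}
For every $\mu\in C^2(\R^d)$ and every $u\in\R$,
\[
\max\{\E V_{\rm loc},\ \E V_{\rm ht}\}\le(\alpha+\beta)\,\E N(\wh T_u).
\]
\end{theorem}

GT divide the expected number of errors by $\E N(\wh T_v)$ for a pre-threshold $v\le u$. That denominator is larger than ours, so the theorem bounds their rate too. Running the method with $\alpha-\beta$ in place of $\alpha$, for $\beta<\alpha/2$, gives level $\alpha$.

\begin{remark}
The marginal theorem of GT assumes that $|\nabla\mu|$ is uniformly large at all points that are away from $T^*$ and at positive distance from the null region (their Section 4). This excludes saddle points of the signal. Since $\nabla\mu$ is continuous, it also excludes a transition between a null region and a bump. Theorem~\ref{thm:marginal} allows both, as well as weak peaks, ridges and plateaus.
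\end{remark}

\section{Size of the confidence regions}
\label{sec:size}

We now show that the guarantees above are not bought by large regions or by frequent withholding. The conditions are essentially the local ones of GT (Section 3.1). They concern a single true peak $t^*$, and we write $\theta=u-\mu_{t^*}$ and $\delta=1/\lambda$.

\begin{assumption}\label{a:size}
For a constant $C_0\ge1$, the derivatives of $K$ of total order at most five are continuous and bounded by $C_0$, and $\Lambda_t\succeq I/C_0$ for all $t$. The ball $B(t^*,1/C_0)$ lies in $\mc T$, and on it $\mu$ is $C^3$ with $\|\nabla^2\mu\|,\|\nabla^3\mu\|\le C_0\lambda$. Finally, $-\nabla^2\mu_{t^*}\succeq\lambda I$ and $\theta\le C_0\lambda$.
\end{assumption}

The Wald and truncated Gaussian statistics of GT are
\[
\wh W_t=(\hat t-t)'\wh H\Lambda_{\hat t}^{-1}\wh H(\hat t-t),\qquad
\hS_m=\frac{\Psi(\wh Y-m-\hat b)}{\Psi(u-m-\hat b)},\quad\text{where }\hat b=\tfrac12\tr(\wh H^{-1}\Lambda_{\hat t}).
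\]
Their regions are $\{t:\wh W_t\le\chi^2_{d,1-\alpha}\}$ and $\{m:\alpha/2\le\hS_m\le1-\alpha/2\}$.

\begin{theorem}\label{thm:size}
There is $r_0>0$, depending only on $d$ and $C_0$, with the following property. For $r\le r_0$ and $\alpha\in(0,1)$ there is $C=C(d,C_0,r,\alpha)$ such that, under Assumption~\ref{a:size} with $\lambda\ge C$ and $\delta^3\le\beta\le\alpha/2$, the following hold.
\begin{itemize}
\item[(a)] Conditional on $S_{t^*}$, with probability at least
\begin{equation}\label{e:prob}
\exp\{-C\delta\log(1/\beta)\,J(\theta+1)\}-C\delta^3,
\end{equation}
there is exactly one discovery $\hat t\in B(t^*,r)$, it is certified, and
\[
C_{\hat t}\subset\big\{t:\wh W_t\le(1+C\delta\sqrt{\log\lambda})\chi^2_{d,1-\alpha}\big\},\qquad
I_{\hat t}\subset\big\{m:\tfrac\alpha2-\eta\le\hS_m\le1-\tfrac\alpha2+\eta\big\},
\]
where $\eta=\beta/2+C\delta^2\log\lambda$.
\item[(b)] If $\hat t$ is any discovery in $B(t^*,r)$, then
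\begin{gather*}
1-\alpha\le\P(\mu_{t^*}\in I_{\hat t}\mid S_{t^*})\le1-\alpha+\beta+C\delta^2\log\lambda,\\
\sup_{0\le a\le1}\big|\P(\hS_{\mu_{t^*}}\le a\mid S_{t^*})-a\big|\le C\delta^2\log\lambda.
\end{gather*}
\end{itemize}
\end{theorem}

\begin{remark}
Since $J(\theta+1)\le2+\theta_+$, the conclusion of (a) fails with probability at most $C(1+\theta_+)\delta\log(1/\beta)$. So whenever $\theta_+\delta\to0$, which is the range in which GT prove the Wald ellipsoid valid, letting $\beta\to0$ slowly gives regions that are asymptotically no larger than theirs. When $\theta\asymp\lambda$ and $\beta$ is fixed, \eqref{e:prob} stays bounded away from zero. Thus even under very strong selection, the exact region has the Wald size with non-vanishing probability.
\end{remark}

\begin{remark}
The last bound in (b) concerns the pivot of GT itself. It removes the term $\theta_+\delta^2\sqrt{\log\lambda}$ from their bound, so that pivot is second-order accurate, up to a logarithm, even when $\theta\asymp\lambda$.
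\end{remark}

\begin{remark}
GT condition on a smaller event, namely that there is a unique discovery within $C\delta\sqrt{\log\lambda}$ of $t^*$ with height within $C\sqrt{\log\lambda}$ of $\max\{u,\mu_{t^*}\}$. If $C$ is large enough, Lemma~\ref{lem:typical} shows that this event has probability $1-O(\delta^3)$ given $S_{t^*}$. Conditioning on it instead changes the probabilities in Theorems~\ref{thm:conditional} and~\ref{thm:size} by $O(\delta^3)$.
\end{remark}

\section{Lower bounds}
\label{sec:lower}

Two imperfections remain: the exceptional event in Theorem~\ref{thm:size}(a), and the inequality for the height in Theorem~\ref{thm:conditional}. We show that neither can be removed, already for the kernel $K(s,t)=e^{-|s-t|^2/2}$, which we fix in this section.

\subsection{Large regions for the location}

Let $\mc T=\bar B(0,3)$, and consider the signals
\[
\mu^t=u-\theta-\lambda+\lambda k_t,\qquad t\in B(0,2r),\quad 0\le\theta\le C_0\lambda.
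\]
Each has a true peak at $t$ of height $u-\theta$, and satisfies Assumption~\ref{a:size} if $C_0$ is large enough in terms of $d$. Put $r_1=r\{(1-\alpha)/2\}^{1/d}$, and call a region $C_{\hat t}$ \emph{large} if it is not contained in $B(\hat t,r_1)$.

\begin{theorem}\label{thm:large}
Let $r\le r_0$. Consider any measurable rule that attaches a region $C_{\hat t}$ to each discovery and satisfies, for every signal and every true peak $t^*$,
\[
\P\big(t^*\in C_{\hat t}\text{ for some }\hat t\in\wh T_u\cap B(t^*,r)\mid S_{t^*}\big)\ge1-\alpha.
\]
There is $c=c(d,C_0,r,\alpha)>0$ such that, for all $\lambda\ge1/c$ and $0\le\theta\le C_0\lambda$, some $t\in B(0,2r)$ satisfies
\[
\P_{\mu^t}\big(\text{a discovery in }B(t,r)\text{ has a large region}\mid S_t\big)\ge c(1+\theta)\delta.
\]
\end{theorem}

For fixed $\beta$ this matches the failure probability in Theorem~\ref{thm:size}(a) up to a constant, over the whole range $0\le\theta\le C_0\lambda$. The reason is that a peak which barely clears the threshold could have been produced by a nearly flat signal.

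\subsection{Exact regions for the height}

Let $\mc T$ be a closed ball and let $S$ be a fixed event of positive probability. The leading case is $S=\{\wh T_u\ne\emptyset\}$, which equals $S_{t^*}$ when $\mc T$ has diameter less than $r$. Fix $m\in\R$ and $h_0\in\mc H$ such that $\nabla^2h_0\prec0$ on $\mc T$ and $h_0$ has an interior maximum equal to $0$. On a small ball about the origin, $h_0(t)=-\lambda|t|^2e^{-|t|^2/2}$ is an example, with $\lambda$ as large as desired.

\begin{theorem}\label{thm:noexact}
Suppose a confidence set $I$ satisfies $\P_\mu(\max_{\mc T}\mu\in I\mid S)=1-\alpha$ for all $\mu=m+h$ with $h$ in some $\mc H$-neighborhood of $h_0$. Then
\[
\P_{m+h}(m\in I\mid S)=1-\alpha\qquad\text{for every }h\in\mc H.
\]
\end{theorem}

Such a set contains $m$ with probability $1-\alpha$ even when the true height is arbitrarily far from $m$.

\section{Summary and discussion}
\label{sec:discussion}

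Selected peaks can be localized with finite-sample guarantees, both conditional and marginal, for every smooth signal and every threshold. The price at high curvature is an uninformative answer with probability of order $(1+\theta_+)\delta$, and for $\theta\ge0$ this order cannot be improved.

Several questions are not settled here. Like GT, we assume the covariance is known and control a ratio of expectations, not the false coverage rate. We have not bounded the size of the randomized regions of Remark~\ref{r:random}. Theorem~\ref{thm:noexact} treats a selection event that does not move with the true peak, and does not say how small the overcoverage for the height can be made. Finally, the constant in \eqref{e:cert} has not been optimized, and we have not studied the method numerically.

\appendix

\section{Proofs for Section~\ref{sec:coverage}}

The auxiliary facts (T1)--(T5) are collected in Appendix~\ref{app:tech}. Events defined by an existential quantifier are analytic sets, and hence are measurable for the completed law.

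\subsection{Proof of Theorem~\ref{thm:conditional}}

Write $t=t^*$ and $m=\mu_{t^*}$. Since $\nabla\mu_t=0$, the vector $(Y_t-m,\xi_t)$ is standard normal in $\R^{d+1}$. By Gaussian regression it is independent of the residual field $R=Y^{t,0,0}$. Also $Y^{t,y,z}=R+yk_t+z'\psi_t$. For large $y$ and small $z$ this field has a discovery near $t$, so $\P(S_t)>0$.

Given $(R,Y_t,e_t)$, the length $|\xi_t|$ has the $\chi_d$ distribution. Conditioning further on $S_t$ multiplies its density by $w_t(R+Y_tk_t+\rho e_t'\psi_t)$ and renormalizes. So $p(t)$ is the survival function of a continuous conditional law, evaluated at a draw from that law, and is uniform. The same argument applies to $p_0(t,m)$, given $(R,\xi_t)$.

It also applies to $q(t,m)$, which is the survival function of $M_t(Y)$ given $R$ and $S_t$. This law has no atoms, because $k_t>0$ on $\bar B(t,r)$ makes $M_t(R+yk_t+z'\psi_t)$ strictly increasing in $y$.

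If $\hat t\in B(t,r)$, then $t\in C_{\hat t}$ exactly when $p(t)>\alpha$. Moreover $m\in I_{\hat t}$ unless the pair $(t,m)$ violates one of the conditions in \eqref{e:I}, which has conditional probability at most $\beta/2+\beta/2+(\alpha-\beta)$. \qed

\subsection{Proof of Theorem~\ref{thm:marginal}}

Call a certified discovery $\hat t$ \emph{anchored} if $\mu$ has a true peak in $B(\hat t,r)$ and no other critical point in $B(\hat t,3r)$. Let $V_0$ count the certified discoveries that are not anchored.

\paragraph{Anchored discoveries.} The true peak $t^*$ of an anchored discovery is the one nearest to it. It belongs to the nonrandom set $T^{**}$ of true peaks that are at distance at least $2r$ from every other true peak. Since $Y$ is strictly concave on $B(\hat t,3r)\supset B(t^*,r)$, the point $\hat t$ is the only discovery in $B(t^*,r)$. By Theorem~\ref{thm:conditional}, the expected number of errors at anchored discoveries, for either target, is at most $\alpha\sum_{t^*\in T^{**}}\P(S_{t^*})$. The balls $B(t^*,r)$, $t^*\in T^{**}$, are disjoint, so this is at most $\alpha\,\E N(\wh T_u)$. It remains to show that $\E V_0\le\beta\,\E N(\wh T_u)$.

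\paragraph{Two deterministic facts.} Fix $s\in\mc T$ and put $X=(\|\epsilon\|_s-\nu)/\sigma$. Let $A_s$ be the event that $B(s,r)$ contains a certified discovery $\hat t$ that is not anchored. Note that $B(\hat t,3r)\subset B(s,4r)$.

First, $X\ge\hat x\ge\sqrt L$ on $A_s$. The second inequality follows from \eqref{e:cert}. If the first failed, then $\|\epsilon\|_s<\hat\kappa/2$. This would give $-\nabla^2\mu\succeq(\hat\kappa/2)I$ on $B(\hat t,3r)$ and $|\nabla\mu_{\hat t}|=|\nabla\epsilon_{\hat t}|<r\hat\kappa/2$, so $\hat t$ would be anchored by (T1).

Second, on $A_s$, the field $Y+h$ has a discovery in $B(s,2r)$ whenever $\|h\|_{\mc H}<\min\{\hat o,\hat x\}$. Indeed, the reproducing property gives $\|h\|_s\le\sigma\|h\|_{\mc H}<\hat\kappa/2$ and $\sup|h|\le\|h\|_{\mc H}<\hat o$. By (T1), $Y+h$ has a nondegenerate maximum in $B(\hat t,r)$, of height at least $\wh Y+h(\hat t)>u$.

\paragraph{Isoperimetry.} For $j\ge0$ let $x_j=2^j\sqrt L$, $\rho_j=2^{-j-1}\sqrt L$ and $A_{s,j}=A_s\cap\{x_j\le X<2x_j\}$. These events partition $A_s$. On $A_{s,j}$ we have $\min\{\hat o,\hat x\}\ge L/\hat x>\rho_j$. Let $U$ be the unit ball of $\mc H$. Since $X$ is $1$-Lipschitz along $\mc H$,
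\[
A_{s,j}+\rho_jU\subset D_j:=\{\wh T_u\cap B(s,2r)\ne\emptyset\}\cap\{x_j-\rho_j\le X<2x_j+\rho_j\}.
\]
The events $D_j$ and $D_{j'}$ are disjoint when $|j-j'|\ge2$.

Applying (T4) to $\{X\le0\}$, which has probability at least $1/2$, gives $\P(X\ge x_j)\le\Psi(x_j)$. So if $A_{s,j}$ is not null, then $\P(A_{s,j})=\Psi(y_j)$ for some $y_j\ge x_j$. Applying (T4) to $A_{s,j}$ gives $\P(D_j)\ge\Psi(y_j-\rho_j)$. By \eqref{e:shift},
\[
\P(A_{s,j})\le e^{-x_j\rho_j+\rho_j^2/2}\,\P(D_j)\le e^{-3L/8}\,\P(D_j).
\]
Summing over $j$ yields $\P(A_s)\le2e^{-3L/8}\,\P(\wh T_u\cap B(s,2r)\ne\emptyset)$.

\paragraph{Averaging over $s$.} By concavity, a ball of radius $r$ contains at most one certified discovery. Hence, with $|B_r|$ its volume,
\[
|B_r|\,\E V_0=\int_{\mc T}\P(A_s)\,ds\le2e^{-3L/8}\,2^d|B_r|\,\E N(\wh T_u)=\beta\,|B_r|\,\E N(\wh T_u).\qquad\qed
\]

\section{Proofs for Section~\ref{sec:size}}

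Write $m^*=\mu_{t^*}$, $\Delta=\sqrt{\log\lambda}$ and $\mc B=B(t^*,4r)$. We fix $r_0\le1/(4C_0)$ through finitely many smallness requirements, in which the constants depend only on $d$ and $C_0$. Elsewhere, $c$, $C$ and the constants in $O(\cdot)$ may also depend on $r$ and $\alpha$. We take $\lambda$ large in terms of all of these.

At $s=t$ we have $\nabla k_t=0$, $\nabla^2k_t=-\Lambda_t$, $\psi_t=0$ and $\nabla\psi_t=\Lambda_t^{1/2}$. So for $r_0$ small and $s,t\in\mc B$,
\begin{gather}
\tfrac12\le k_t(s)\le1,\qquad 0\preceq-\nabla^2k_t(s)\preceq CI,\qquad -\nabla^2\mu_s\succeq\tfrac78\lambda I,\label{e:basic}\\
|\psi_t(s)-\Lambda_t^{1/2}(s-t)|\le C|s-t|^2,\qquad k_t(s)^2+|\psi_t(s)|^2\le1.\label{e:bessel}
\end{gather}
The last bound is Bessel's inequality in $\mc H$. The derivatives of $k_t$ and $\psi_t$ up to order three are bounded, and $\nabla^2k_t(s)$ and $\Lambda_t^{\pm1/2}$ are Lipschitz in $t$. Fix $c_1\in(0,1/2]$, depending only on $d$ and $C_0$, such that $c_1\|\nabla^2k_t\|\le1/8$. Put $C_1=C_0+1$.

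\subsection{The maximum of a perturbed concave function}

Let $\bar B(t,r)\subset\mc B$. Call $g$ a \emph{cap at $t$} if $\nabla g_t=0$ and $-\nabla^2g\succeq\lambda I/2$ on $\bar B(t,r)$. For a cap define
\begin{equation}\label{e:D}
D(x,z)=\max_{s\in\bar B(t,r)}\frac{g_s-g_t-x(1-k_t(s))+z'\psi_t(s)}{k_t(s)}\ge0.
\end{equation}
Then $M_t(g+ak_t+z'\psi_t)>g_t+x$ if and only if $a>x-D(x,z)$. For standard normal $(a,z)$, this event has probability
\[
F(x)=\int\Psi(x-D(x,z))\,\phi_d(z)\,dz.
\]

\begin{lemma}\label{lem:cap}
Let $g$ be a cap at $t$ and let $x\le C_1\lambda$.
\begin{itemize}
\item[(i)] If $x\ge-c_1\lambda$, then $D\le C\delta|z|^2$, and every maximizer in \eqref{e:D} has $|s-t|\le C\delta|z|$.
\item[(ii)] $\Psi(x-D)\phi_d(z)\le C\Psi(x)e^{-c|z|^2}$ for all $z$. In particular $\Psi(x)\le F(x)\le C\Psi(x)$.
\item[(iii)] For standard normal $(a,z)$, the probability that the maximum of $g+ak_t+z'\psi_t$ over $\bar B(t,r)$ exceeds $g_t+x$, but is not attained at a nondegenerate interior maximum, is at most $\delta^3\Psi(x)$.
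\end{itemize}
\end{lemma}

\begin{proof}
(i) The numerator in \eqref{e:D} is at most $-\lambda|s-t|^2/8+C|z||s-t|$, and it is nonnegative at a maximizer.

(ii) The claim is immediate for $x\le1$, so let $x>1$. Put $a_0=(x-D)_+$ and let $s$ be a maximizer. Then
\[
a_0k_t(s)+z'\psi_t(s)\ge x+g_t-g_s\ge x+\lambda|s-t|^2/4.
\]
For $\gamma>0$, Cauchy--Schwarz and \eqref{e:bessel} bound the left side by
\[
\Big(a_0^2+\frac{|z|^2}{1+\gamma}\Big)^{1/2}\big(1+\gamma|\psi_t(s)|^2\big)^{1/2}\le\Big(a_0^2+\frac{|z|^2}{1+\gamma}\Big)^{1/2}\big(1+C\gamma|s-t|^2\big).
\]
Choose $\gamma$ with $C\gamma C_1\le1/4$, so that $x(1+C\gamma|s-t|^2)\le x+\lambda|s-t|^2/4$. It follows that $a_0^2+|z|^2/(1+\gamma)\ge x^2$. By (T2),
\[
\Psi(x-D)\le2\Psi(a_0)\le C\Psi(x)(1+|z|)\,e^{|z|^2/(2+2\gamma)},
\]
which gives the claim.

(iii) Suppose $a\ge-c_1\lambda$ and $|z|\le c_2\lambda$, with $c_2$ small in terms of $r$. Then the negative Hessian of the function is at least $\lambda I/4$, and its gradient at $t$ has length below $\lambda r/4$. By (T1) its maximum is interior and nondegenerate. By (ii), the set $|z|>c_2\lambda$ contributes at most $C\Psi(x)e^{-c\lambda^2}$. If $x\le0$, the set $a<-c_1\lambda$ contributes at most $2\Psi(x)e^{-c\lambda^2}$. If $x>0$ and $|z|\le c_2\lambda$, then by (i) the exceedance forces $a>-Cc_2^2\lambda\ge-c_1\lambda$.
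\end{proof}

\subsection{Behavior of the field after selection}

Decompose $\epsilon=\epsilon^\circ+\epsilon_{t^*}k_{t^*}+\xi_{t^*}'\psi_{t^*}$. The field $\epsilon^\circ$ is independent of $(\epsilon_{t^*},\xi_{t^*})$, and its value and gradient vanish at $t^*$. Let $\Xi=\sup_{\mc B}\|\nabla^2\epsilon^\circ\|$. By (T4), $\P(\Xi>x)\le Ce^{-cx^2}$, with constants that do not depend on $r$. For a constant $A$ set
\[
\mc E=\{\Xi\le A\Delta,\ |\xi_{t^*}|\le A\Delta,\ |\epsilon_{t^*}-\theta_+|\le A\Delta\},\qquad \bar S=\{M_{t^*}(Y)>u\}\supset S_{t^*}.
\]

\begin{lemma}\label{lem:typical}
For $A$ large enough, the following hold.
\begin{itemize}
\item[(i)] $\Psi(\theta)\le\P(\bar S)\le C\Psi(\theta)$ and $\P(\mc E^c\mid\bar S)\le C\delta^3$.
\item[(ii)] On $\mc E$, for $s,s'\in\mc B$,
\begin{equation}\label{e:hess}
\tfrac34\lambda I\preceq-\nabla^2Y_s\preceq C\lambda I,\qquad\|\nabla^2Y_s-\nabla^2Y_{s'}\|\le C(\Delta+\lambda|s-s'|).
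\end{equation}
The field has one critical point $\hat t$ in $\mc B$, and $|\hat t-t^*|\le C\Delta\delta$ and $|\wh Y-m^*-\theta_+|\le C\Delta$. Consequently $\mc E\cap\bar S\subset S_{t^*}$ and $\P(\mc E^c\mid S_{t^*})\le C\delta^3$.
\item[(iii)] On $\mc E$, for $t\in B(\hat t,r)$, we have $|\xi_t|\asymp\lambda|t-\hat t|$ and $0\le\wh Y-Y_t\le C\lambda|t-\hat t|^2$. Moreover $Y^{t,m,0}$ is a cap at $t$ for every $m\ge m^*-c_1\lambda$.
\item[(iv)] For $0\le x\le1/2$, $\P(M_{t^*}(Y)>u+x\mid\bar S)\ge e^{-2xJ(\theta+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The lower bound holds because $\bar S\supset\{Y_{t^*}>u\}$. Let $g=\mu+\epsilon^\circ$.

Suppose first that $\Xi>\lambda/4$. On $\bar B(t^*,r)$ we have $g\le m^*+\Xi r^2/2$. By \eqref{e:bessel}, $\bar S$ then requires $|(\epsilon_{t^*},\xi_{t^*})|>\theta-\Xi r^2/2$. Using (T2) and $\theta\le4C_0\Xi$,
\[
\P(\bar S\mid\epsilon^\circ)\le C\lambda^d\,\Psi(\theta)\,e^{\theta_+\Xi r^2/2}\le C\lambda^d\,\Psi(\theta)\,e^{2C_0r^2\Xi^2}.
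\]
For $r_0$ small, the tail bound on $\Xi$ gives $\P(\bar S,\ \Xi>\lambda/4)\le C\Psi(\theta)e^{-c\lambda^2}$.

If $\Xi\le\lambda/4$, then $g$ is a cap at $t^*$, and Lemma~\ref{lem:cap}(ii) gives
\[
\P(\bar S,\ \xi_{t^*}\in dz\mid\epsilon^\circ)\le C\Psi(\theta)e^{-c|z|^2}dz.
\]
Hence $\P(\bar S)\le C\Psi(\theta)$, and $\P(\bar S,\ \max\{\Xi,|\xi_{t^*}|\}>A\Delta)\le C\Psi(\theta)\delta^3$ for $A$ large.

It remains to control $\epsilon_{t^*}$. By \eqref{e:shift}, $\P(\epsilon_{t^*}>\theta_++A\Delta)\le\Psi(\theta)e^{-A^2\Delta^2/2}$. If $\theta\le0$, the lower tail obeys the same bound by symmetry. If $\theta>0$, then on $\bar S\cap\{\max\{\Xi,|\xi_{t^*}|\}\le A\Delta\}$, Lemma~\ref{lem:cap}(i) gives $\epsilon_{t^*}>\theta-C\delta A^2\Delta^2\ge\theta-1$.

(ii) On $\mc E$, the field $Y$ differs from $\mu+\theta_+k_{t^*}$ by $O(\Delta)$ in $C^2(\mc B)$. The latter function has a critical point at $t^*$, negative Hessian at least $7\lambda I/8$, and second and third derivatives of order $\lambda$. This proves \eqref{e:hess}. The other claims follow from (T1) and (i).

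(iii) The first two claims follow from \eqref{e:hess}. For the third, up to $O(\Delta)$ in $C^2(\mc B)$,
\[
Y^{t,m,0}=\mu+(m-m^*)k_t+\big[\theta_+(k_{t^*}-k_t)+(m^*+\theta_+-Y_t)k_t-\xi_t'\psi_t\big].
\]
The bracket has Hessian of norm at most $C(\lambda r+\Delta)$. The negative Hessian of $\mu+(m-m^*)k_t$ is at least $(7/8-1/8)\lambda I$. So the claim holds for $r_0$ small.

(iv) Given $(\epsilon^\circ,\xi_{t^*})$, we have $M_{t^*}(Y)>y$ exactly when
\[
\epsilon_{t^*}>a(y):=\min_{s\in\bar B(t^*,r)}\frac{y-g_s-\xi_{t^*}'\psi_{t^*}(s)}{k_{t^*}(s)}.
\]
Here $a(u)\le\theta$, and $a(u+x)\le a(u)+2x$ by \eqref{e:basic}. Since $J$ is increasing, $\Psi(a(u+x))\ge\Psi(a(u))e^{-2xJ(\theta+1)}$. Now take expectations.
\end{proof}

\subsection{The pivot for location}

\begin{lemma}\label{lem:loc}
On $\mc E\cap S_{t^*}$, for every $t\in B(\hat t,r)$, we have $p(t)\le\max\{G(|\xi_t|^2),\,Ce^{-c\lambda\hat o}\}$.
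\end{lemma}

\begin{proof}
We may assume $\rho_0:=|\xi_t|>0$. For $0\le\rho\le\rho_0$ let $Y^\rho=Y^{t,Y_t,\rho e_t}$. Since $\rho_0\le C\lambda r$, \eqref{e:hess} shows that on $\bar B(t,r)$ the matrix $-\nabla^2Y^\rho$ is within $C\lambda r$ of $\wh H$ and is at least $\lambda I/2$. Put $v=\wh H^{-1}\Lambda_t^{1/2}e_t$, so that $|v|\asymp\delta$.

Suppose $Y^\rho$ has a critical point $s(\rho)\in B(t,r)$, as it does at $\rho=\rho_0$. Its gradient at $t$ is $\rho\Lambda_t^{1/2}e_t$. Integrating the Hessian from $t$ to $s(\rho)$, and applying the implicit function theorem, we get
\[
s(\rho)-t=\rho\,(v+O(r\delta)),\qquad s'(\rho)=(-\nabla^2Y^\rho_{s(\rho)})^{-1}\nabla(e_t'\psi_t)(s(\rho))=v+O(r\delta),
\]
with constants that do not depend on $r$. For $r_0$ small these two vectors have nonnegative inner product. So decreasing $\rho$ does not move $s(\rho)$ away from $t$, and the critical point persists in $B(t,r)$ for all $\rho\in[0,\rho_0]$.

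The height of this critical point has derivative $e_t'\psi_t(s(\rho))\le C\delta\rho$. It is therefore at least $\wh Y-C\delta(\rho_0^2-\rho^2)$. Thus $w_t(Y^\rho)=1$ whenever $\rho_0^2-\rho^2<\Gamma:=c\lambda\hat o$. By (T3),
\[
p(t)\le G(\rho_0^2)\big/G\big((\rho_0^2-\Gamma)_+\big).
\]
This equals $G(\rho_0^2)$ if $\rho_0^2\le\Gamma$. Otherwise it is at most $Ce^{-\Gamma/4}$ by (T2).
\end{proof}

\subsection{The pivot for height}

\begin{lemma}\label{lem:ht}
On $\mc E\cap S_{t^*}$, for every $t\in B(\hat t,r)$ and $m\ge m^*-c_1\lambda$,
\[
|q(t,m)-\hS_m|\le C\delta^2\big(1+\tau\min\{\hat o,\Delta\}\big),\qquad\text{where }\tau=\Delta+\lambda|t-\hat t|.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cap} to the cap $g=Y^{t,m,0}$. Put $x_0=u-m$ and $x_1=\wh Y-m\le C_1\lambda$. Since $M_t(Y)=\wh Y$, part (iii) gives $q(t,m)=F(x_1)/F(x_0)+O(\delta^3)$. We must compare this ratio with $\hS_m=\Psi(x_1-\hat b)/\Psi(x_0-\hat b)$, where $0\le\hat b\le C\delta$.

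\emph{Reduction to a short interval.} For $x\le-3\Delta$, both $F(x)$ and $\Psi(x-\hat b)$ lie in $[1-\delta^3,1]$. So we may replace each $x_i$ by $\max\{x_i,-3\Delta\}$ at a cost of $O(\delta^3)$. If now $x_1=x_0$, both ratios equal one. If $x_1-x_0>6\Delta$, both are $O(\delta^3)$, by Lemma~\ref{lem:cap}(ii) and the log-concavity of $\Psi$. We may therefore assume that $x_1=\wh Y-m$, $x_0\ge-3\Delta$ and $x_1-x_0\le\min\{\hat o,6\Delta\}$. Let $x\in[x_0,x_1]$.

\emph{Expansion of $D$.} The numerator in \eqref{e:D} equals $\tilde g_s-\tilde g_t+z'\psi_t(s)$, where $\tilde g=Y^{t,m+x,0}$. We have $|m+x-Y_t|+|\xi_t|\le C\tau$. So \eqref{e:hess} and \eqref{e:bessel} give
\[
-\nabla^2\tilde g_s=\wh H+O(\tau+\lambda|s-t|),\qquad\psi_t(s)=\Lambda_{\hat t}^{1/2}(s-t)+O(|s-t|^2+\delta\tau|s-t|).
\]
For $|s-t|\le C\delta|z|$, the ratio in \eqref{e:D} is therefore
\[
z'\Lambda_{\hat t}^{1/2}(s-t)-\tfrac12(s-t)'\wh H(s-t)+O\big(\delta^2\tau(1+|z|)^3\big).
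\]
The quadratic has maximum $Q(z)=\frac12z'\Lambda_{\hat t}^{1/2}\wh H^{-1}\Lambda_{\hat t}^{1/2}z$, attained within $C\delta|z|$ of $t$. If $C\delta|z|\le r$, this and Lemma~\ref{lem:cap}(i) give
\begin{equation}\label{e:DQ}
D=Q(z)+O\big(\delta^2\tau(1+|z|)^3\big).
\end{equation}
If $C\delta|z|>r$, then \eqref{e:DQ} still holds, because $D$ and $Q$ are both $O(\delta|z|^2)=O(\delta^2|z|^3)$. Note that $\int Q\phi_d=\hat b$.

\emph{The hazard of $F$.} The map $x\mapsto x-D(x,z)$ is a minimum of affine functions with slopes $1/k_t(s)\in[1,2]$. By Lemma~\ref{lem:cap}(i), its derivative is $1+O(\delta^2|z|^2)$ wherever it exists. So $F$ is Lipschitz, and for almost every $x$,
\[
-\frac{F'(x)}{F(x)}=\int J(x-D)\big(1+O(\delta^2|z|^2)\big)\pi(z)\,dz,\qquad\pi(z)=\frac{\Psi(x-D)\phi_d(z)}{F(x)}\le Ce^{-c|z|^2}.
\]
Let $\ell(z)=\Psi(x-D)/\Psi(x)$ and $Z=\int\ell\phi_d$, so that $\pi=\ell\phi_d/Z$. We have $0\le\ell-1\le DJ(x)\ell$ and $|\ell/Z-1|\le(\ell-1)+(Z-1)$. Lemma~\ref{lem:cap} then gives $\int|z|^2|\pi-\phi_d|\le C\delta J(x)$. Together with \eqref{e:DQ},
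\[
\int D\pi=\hat b+O\big(\delta^2(\tau+J(x))\big),\qquad\int(D-\hat b)^2\pi=O(\delta^2).
\]
Expand $J(x-D)$ about $x-\hat b$, using that $J'$ and $J''$ are bounded and that $J(x)\le J(x-\hat b)+\hat b$. This yields
\[
-F'(x)/F(x)=J(x-\hat b)+O\big(\delta^2(\tau+J(x-\hat b))\big).
\]

\emph{Integration.} Let $\mc L=\int_{x_0}^{x_1}J(x-\hat b)\,dx$ and $\mc L'=\log(F(x_0)/F(x_1))$. The two ratios to be compared are $e^{-\mc L}$ and $e^{-\mc L'}$, and
\[
|\mc L'-\mc L|\le C\delta^2\{\tau(x_1-x_0)+\mc L\}.
\]
Since $\tau(x_1-x_0)\le C\lambda\Delta$, we have $\mc L'\ge\mc L/2-1$. So $|e^{-\mc L'}-e^{-\mc L}|\le|\mc L'-\mc L|e^{1-\mc L/2}\le C\delta^2\{1+\tau(x_1-x_0)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

Let $x_*=C_2\delta\log(1/\beta)$ for a large constant $C_2$. Since $\beta\ge\delta^3$, we have $x_*\le3C_2\delta\Delta^2\le1/2$. Work on $\mc E\cap S_{t^*}$, where $\hat t$ is the only discovery in $B(t^*,r)$.

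If $\hat o\ge x_*$, the term $Ce^{-c\lambda\hat o}$ in Lemma~\ref{lem:loc} is at most $\beta/2$. Hence, for $t\in B(\hat t,r)$,
\begin{equation}\label{e:near}
\hat o\ge x_*\ \text{ and }\ p(t)>\beta/2\quad\Longrightarrow\quad p(t)\le G(|\xi_t|^2)\ \text{ and }\ |t-\hat t|\le C\Delta\delta.
\end{equation}
If instead $\hat o<x_*$, then $\tau\hat o\le C\lambda x_*\le C\Delta^2$ for every $t\in B(\hat t,r)$. In either case Lemma~\ref{lem:ht} gives
\begin{equation}\label{e:qS}
|q(t,m)-\hS_m|\le C\delta^2\Delta^2\qquad\text{whenever }p(t)>\beta/2\text{ and }m\ge m^*-c_1\lambda.
\end{equation}
The same bound holds at $t=t^*$, because $|t^*-\hat t|\le C\Delta\delta$.

\paragraph{Part (a).} By Lemma~\ref{lem:typical}, the event $\mc E\cap\{M_{t^*}(Y)>u+x_*\}$ is contained in $S_{t^*}$ and has probability at least \eqref{e:prob} given $\bar S$, and hence given $S_{t^*}$. Work on this event.

Since $\hat\kappa\ge3\lambda/4$ and $\nu,\sigma\le C$, we have $\hat x\ge c\lambda$. As $L\le C\log(1/\beta)$, condition \eqref{e:cert} holds for $C_2$ large.

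If $t\in C_{\hat t}$, then \eqref{e:near} gives $|\xi_t|^2<\chi^2_{d,1-\alpha}$, so $|t-\hat t|\le C\delta$. By \eqref{e:hess}, $\xi_t=\Lambda_{\hat t}^{-1/2}\wh H(\hat t-t)+O(\Delta\delta)$. This proves the inclusion for $C_{\hat t}$.

Now let $m\in I_{\hat t}$, and let $t$ be as in \eqref{e:I}. By \eqref{e:near}, $|t-\hat t|\le C\Delta\delta$. Put $\rho=\min\{\hat o,1\}$. For $0\le a<\rho$, the field $Y-ak_t$ has negative Hessian at least $\lambda I/2$ on $\mc B$ and gradient $O(\Delta)$ at $t$. By (T1) it has a nondegenerate maximum in $B(t,r)$, of height at least $\wh Y-a>u$. So (T3) and \eqref{e:shift} give
\[
p_0(t,m)\le\exp\{-\rho(Y_t-m)+\rho^2/2\}.
\]
Since $Y_t\ge m^*-C\Delta$, the right side is at most $e^{-c_1\lambda x_*/2}\le\beta/2$ when $m<m^*-c_1\lambda$. Hence $m\ge m^*-c_1\lambda$, and \eqref{e:qS} proves the inclusion for $I_{\hat t}$.

\paragraph{Part (b).} The lower bound is Theorem~\ref{thm:conditional}. Suppose $m^*\in I_{\hat t}$ on $\mc E\cap S_{t^*}$, and let $t$ be as in \eqref{e:I}. Applying \eqref{e:qS} at $t$ and at $t^*$ shows that $q(t^*,m^*)$ lies within $C\delta^2\Delta^2$ of the interval $[\frac{\alpha-\beta}2,1-\frac{\alpha-\beta}2]$. Given $S_{t^*}$, the variable $q(t^*,m^*)$ is uniform and $\mc E^c$ has probability at most $C\delta^3$. This proves the upper bound. The same two facts, with \eqref{e:qS} at $t^*$, prove the bound for $\hS_{m^*}$. \qed

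\section{Proofs for Section~\ref{sec:lower}}

\subsection{Proof of Theorem~\ref{thm:large}}

Let $v=\lambda+\theta$, and let $\P_0$ be the law of $Y$ under the constant signal $u-v$. Let $A_t$ be the event that some discovery in $B(t,r)$ has a large region.

\paragraph{The constant signal.} For $\eta>0$, the signal $u-v+\eta k_0$ has a true peak at $0$. Its law tends to $\P_0$ in total variation as $\eta\to0$, so the coverage inequality at $0$ also holds under $\P_0$. If a region covers $0$ and is not large, its discovery lies in $B(0,r_1)$. Therefore
\[
(1-\alpha)\,\P_0(S_0)\le\P_0(A_0)+\P\big(\max\nolimits_{\bar B(0,r_1)}\epsilon>v\big).
\]
Almost surely, $S_0$ occurs if $\epsilon$ exceeds $v$ somewhere on $\bar B(0,r)$ but nowhere on a thin annulus at its boundary. Applying (T5) and letting the annulus shrink gives $\P_0(S_0)\ge(1-o(1))c_d|B_r|v^d\Psi(v)$ as $v\to\infty$. By (T5), the last term in the display is $(1+o(1))\frac{1-\alpha}2c_d|B_r|v^d\Psi(v)$. Hence $\P_0(A_0)\ge cv^d\Psi(v)$.

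By (T4), for $C'$ large, the event $\sup_{B(0,2r)}\|\nabla^2\epsilon\|>C'v$ has probability $o(\Psi(v))$. Removing it from $A_0$ leaves an event $A'$ with $\P_0(A')\ge cv^{d-1}e^{-v^2/2}$.

\paragraph{Change of measure.} By the Cameron--Martin formula, $d\P_{\mu^t}/d\P_0=e^{\lambda\epsilon_t-\lambda^2/2}$, where $\epsilon=Y-(u-v)$. On $A'$, let $\hat t\in B(0,r)$ be a discovery with a large region. For $|t-\hat t|\le\delta$, the event $A_t$ occurs, and $\lambda\epsilon_t\ge\lambda v-C'v\delta/2\ge\lambda v-C$. Therefore
\[
\int_{B(0,2r)}\P_{\mu^t}(A_t)\,dt\ge c\,\delta^de^{\lambda v-\lambda^2/2}\,\P_0(A')\ge c\,\delta^dv^{d-1}e^{-\theta^2/2}\ge c\,\delta e^{-\theta^2/2}.
\]
So $\P_{\mu^t}(A_t)\ge c\delta e^{-\theta^2/2}$ for some $t$. By Lemma~\ref{lem:typical}(i), $\P_{\mu^t}(S_t)\le C\Psi(\theta)\le Ce^{-\theta^2/2}/(1+\theta)$. Dividing gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:noexact}}

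Let $\varphi=(\ind\{m\in I\}-(1-\alpha))\ind_S$. The Cameron--Martin formula gives
\[
\E_{m+h}\varphi=e^{-\|h\|_{\mc H}^2/2}\,\Phi(h),\qquad\Phi(h)=\E_m[\varphi e^{Z(h)}]=\sum_{j\ge0}\frac{\Phi_j(h)}{j!},\qquad\Phi_j(h)=\E_m[\varphi Z(h)^j],
\]
where $Z(h)\sim N(0,\|h\|_{\mc H}^2)$ is linear in $h$. Since $\varphi$ is bounded, $\Phi$ is real analytic along every line. We must show that $\Phi\equiv0$.

Let $\mc H_t=\{h\in\mc H:h(t)=0,\ \nabla h(t)=0\}$, and let $t_0$ be the maximizer of $h_0$. The projection of $h_0$ onto $\mc H_t$ tends to $h_0$ as $t\to t_0$. The norm of $\mc H$ controls that of $C^2(\mc T)$. So for all $t$ in a neighborhood $O$ of $t_0$, there is a nonempty open subset of $\mc H_t$ whose elements are concave on $\mc T$ and lie in the neighborhood of the hypothesis. Each such $h$ has $\max_{\mc T}(m+h)=m$, so $\Phi(h)=0$. By analyticity, $\Phi$ vanishes on all of $\mc H_t$. Expanding $\Phi(xh)$ in powers of $x$ shows that every $\Phi_j$ vanishes on $\mc H_t$, for every $t\in O$.

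Now fix $j$ and $g\in\mc H$, and choose distinct points $s_0,\dots,s_j\in O$. The values and gradients at these points are linearly independent functionals on $\mc H$, because $\mc H$ contains every polynomial multiple of $e^{-|t|^2/2}$. So there is $f\in\mc H$ with $f+ig\in\mc H_{s_i}$ for $i=0,\dots,j$. The polynomial $x\mapsto\Phi_j(f+xg)$ has degree at most $j$ and vanishes at $x=0,\dots,j$. Its coefficient of $x^j$, which is $\Phi_j(g)$, is therefore zero. \qed

\section{Technical results}
\label{app:tech}

\paragraph{(T1) Concavity.} Suppose $-\nabla^2f\succeq\kappa I$ on $\bar B(s,\rho)$ and $|\nabla f_s|<\kappa\rho$. Then the outward derivative of $f$ is negative on the boundary. So $f$ is maximized at an interior point, which is its only critical point in the ball and lies within $|\nabla f_s|/\kappa$ of $s$.

\paragraph{(T2) Gaussian tails.} The hazard $J$ satisfies $0<J'<1$ and $J(x)\le1+x_+$, and $J''$ is bounded. For $x\ge0$,
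\[
\Psi(x)\asymp\frac{e^{-x^2/2}}{1+x},\qquad\P(\chi_k^2>x)\asymp(1+x)^{k/2-1}e^{-x/2}.
\]
Substituting $v+\rho$ for $v$ in the integral defining $\Psi(x)$ gives, for all $x\in\R$ and $\rho\ge0$,
\begin{equation}\label{e:shift}
\Psi(x)\le\Psi(x-\rho)\,e^{-x\rho+\rho^2/2}.
\end{equation}

\paragraph{(T3) Truncated survival functions.} Let $f$ be a density with survival function $\bar F$. Let $0\le w\le1$, with $w=1$ on $(x',x)$. Then
\[
\frac{\int_x^\infty wf}{\int wf}\le\frac{\bar F(x)}{\bar F(x')}.
\]
Indeed, the left side has the form $n/(n+n')$, with $n\le\bar F(x)$ and $n'\ge\bar F(x')-\bar F(x)$.

\paragraph{(T4) Isoperimetry and suprema.} Let $U$ be the unit ball of $\mc H$. If $A$ is a measurable set of paths with $\P(\epsilon\in A)\ge\Psi(y)$, then every measurable set containing $A+\rho U$ has probability at least $\Psi(y-\rho)$ \citep{borell1975,sudakov1974}.

If the derivatives of $K$ of total order at most five are bounded, then each second derivative of $\epsilon$ has increments of variance at most $C|s-t|$. Dudley's bound and the Borell--TIS inequality \citep[Theorems 1.3.3 and 2.1.1]{adler2007} then show that the $C^2$ norm of $\epsilon$ on any unit ball exceeds $x$ with probability at most $Ce^{-cx^2}$.

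\paragraph{(T5) High maxima.} Let $K(s,t)=e^{-|s-t|^2/2}$, and let $D$ be a closed ball or annulus of positive volume. Then, as $v\to\infty$,
\[
\P(\max\nolimits_D\epsilon>v)\sim c_d\,|D|\,v^d\,\Psi(v),\qquad c_d=(2\pi)^{-d/2}
\]
\citep[Theorem 7.1]{piterbarg1996}. Almost surely, every critical point of this field is nondegenerate \citep[Proposition 6.5]{azais2009}.

\end{document}
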